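\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{typearea}

\newtheorem{theorem-intro}{Theorem}
\newtheorem{corollary-intro}[theorem-intro]{Corollary}
\newtheorem{question-intro}[theorem-intro]{Question}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\numberwithin{equation}{section}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Bcal{{\mathcal B}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Ncal{{\mathcal N}}
\newcommand\Ocal{{\mathcal O}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\PGL{{\mathrm{PGL}}}
\newcommand\Aut{{\mathrm{Aut}}}
\newcommand\Bir{{\mathrm{Bir}}}

\title[Solvable groups of algebraic automorphisms]{On the derived length of solvable groups of algebraic automorphisms}
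\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a solvable subgroup of $\Aut(\A^n_{\C})$ whose elements are algebraic has derived length at most $n+3$, and that this bound is attained for every $n\geq2$. No connectedness is assumed. Up to conjugation, the groups attaining the bound lie in one of two explicit groups, built from the octahedral group and from the Hessian group. Both are maximal solvable subgroups. The bound holds on every smooth acyclic affine variety, where equality characterizes the affine space. We also show that bounded solvable subgroups of the Cremona group of rank $n$ have derived length at most $n+c$, for an absolute constant $c$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, in every dimension, the largest derived length of a solvable group of algebraic automorphisms of the complex affine space, and describes the groups for which it is reached. An automorphism is called \emph{algebraic} if it belongs to an algebraic subgroup of $\Aut(\A^n_{\C})$, or equivalently if its iterates have bounded degree. We write $D^i(G)$ for the derived series of a group $G$, and $\ell(G)$ for its derived length.

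The triangular group $\Bcal_n$ has derived length $n+1$, and the extremal groups are two variants of it. Let $H_2\subset\GL_2(\C)$ be the preimage of the octahedral group $S_4\subset\PGL_2(\C)$, and let $H_3\subset\GL_3(\C)$ be the preimage of the Hessian group of order $216$ in $\PGL_3(\C)$. For $d\in\{2,3\}$ and $n\geq d$, let $\Mcal_{n,d}$ be the group of automorphisms $(f_1,\ldots,f_n)$ of $\A^n_{\C}$ such that
\begin{itemize}
\item $f_i=a_ix_i+q_i$ with $a_i\in\C^*$ and $q_i\in\C[x_{i+1},\ldots,x_n]$, for $i\leq n-d$;
\item $(f_{n-d+1},\ldots,f_n)$ is an affine map in the last $d$ variables, with linear part in $H_d$.
\end{itemize}

\begin{theorem-intro}\label{thm:main}
Let $n\geq2$, and let $G$ be a solvable subgroup of $\Aut(\A^n_{\C})$ whose elements are algebraic.
\begin{enumerate}
\item We have $\ell(G)\leq n+3$.
\item If $\ell(G)=n+3$, then $G$ is conjugate to a subgroup of $\Mcal_{n,2}$ or, if $n\geq3$, of $\Mcal_{n,3}$.
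\item The groups $\Mcal_{n,d}$ consist of algebraic elements and have derived length $n+3$. They are maximal among all solvable subgroups of $\Aut(\A^n_{\C})$, and $\Mcal_{n,2}\not\simeq\Mcal_{n,3}$.
\end{enumerate}
\end{theorem-intro}

\begin{corollary-intro}\label{cor:main}
The bound $n+3$ holds for every closed solvable subgroup of the ind-group $\Aut(\A^n_{\C})$ with finitely many connected components. It also holds for every locally solvable subgroup consisting of algebraic elements; such a subgroup is thus solvable.
\end{corollary-intro}

The starting point is the article \cite{FP} of Furter and Poloni. They showed that $\Bcal_n$ is a maximal solvable subgroup, and that the supremum $\psi(\Aut(\A^n_{\C}))$ of the derived lengths of all solvable subgroups equals $5$ for $n=2$. They asked about this invariant in higher dimension \cite[Question~3.13]{FP}. Their computation rests on the amalgamated structure of $\Aut(\A^2_{\C})$.

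In arbitrary dimension, Cantat, Kraft, Regeta and van Santen \cite{CKRS} proved that \emph{connected} solvable subgroups have derived length at most $n+1$, and that those of length $n+1$ are conjugate into $\Bcal_n$. Together with the Jordan property of Cremona groups \cite{PS,Birkar}, this bounds the derived length of solvable algebraic subgroups by a non-explicit function of $n$. The difficulty in finding the true bound is that the group of components may have derived length of order $\log n$, as it already does in $\GL_n(\C)$. Theorem~\ref{thm:main} shows that nevertheless only two steps can be gained over $\Bcal_n$.

The proof of the upper bound uses only the homology of the affine space. Call a complex variety \emph{acyclic} if it has the integral homology of a point.

\begin{theorem-intro}\label{thm:acyclic}
Let $X$ be a smooth acyclic affine variety of dimension $n\geq2$, and let $G\subseteq\Aut(X)$ be a solvable group of algebraic automorphisms. Then $\ell(G)\leq n+3$. If equality holds, there is an isomorphism $X\simeq\A^n_{\C}$ which sends $G$ into one of the groups $\Mcal_{n,d}$.
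\end{theorem-intro}

Part of the argument is birational. A subgroup of $\Bir(\PP^n_{\C})$ is \emph{bounded} if its elements have bounded degree. For $n=2$, the largest derived length of a bounded solvable subgroup is $5$ by a result of Urech, and Furter and Hed\'en proved that unbounded subgroups do no better (see \cite{FH}). In general, there are solvable subgroups of derived length $2n$ (see \cite{RUS}). The next result shows that bounded subgroups reach only about half of this value.

\begin{theorem-intro}\label{thm:cremona}
There is a constant $c$, independent of $n$, such that every bounded solvable subgroup of $\Bir(\PP^n_{\C})$ has derived length at most $n+c$.
\end{theorem-intro}

We do not obtain an upper bound for solvable groups containing non-algebraic elements. In $\Aut(\A^2_{\C})$, such groups have derived length at most $3$, by the proof of \cite[Proposition~3.14]{FP}, so that they do not affect the value of $\psi$. This suggests the following question, which we do not settle.

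\begin{question-intro}
Is $\psi(\Aut(\A^n_{\C}))=n+3$ for all $n\geq2$?
\end{question-intro}

Section~\ref{sec:prelim} reduces the problem to a finite group $F$ normalizing a unipotent group $V$, and collects facts on linear groups. Section~\ref{sec:finite} bounds the derived length of a finite solvable group in terms of the representations of its $p$-subgroups. Section~\ref{sec:unipotent} contains the main step. There we combine Smith theory with the theorem of Karpenko and Merkurjev on essential dimension, to show that the $p$-groups induced by $F$ on the quotient by $V$ have faithful representations of the dimension of this quotient. The use of that theorem to constrain actions of $p$-groups also appears, for projective varieties, in the work of Haution \cite{Haution}. Theorems~\ref{thm:main} and~\ref{thm:acyclic} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:cremona} in Section~\ref{sec:cremona}.


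\section{Preliminaries: algebraic subgroups and linear groups}\label{sec:prelim}

All varieties are defined over $\C$, and all algebraic groups are affine. We use two standard facts on actions of finite groups. The fixed locus in a smooth variety is smooth. An automorphism of finite order of an irreducible variety is trivial as soon as it fixes a point and acts trivially on the tangent space there.

\subsection{Reduction to algebraic groups}

Let $X$ be an affine variety. The closure of a solvable subgroup of the ind-group $\Aut(X)$ is solvable, of the same derived length \cite[Lemma~2.3 and its proof]{FP}. Moreover, a solvable subgroup generated by an irreducible algebraic family of automorphisms containing the identity is an algebraic subgroup \cite[Theorem~A]{CKRS}.

\begin{lemma}\label{lem:fg}
Let $\Gamma\subseteq\Aut(X)$ be a finitely generated solvable group of algebraic automorphisms. Then its closure $\overline{\Gamma}$ is an algebraic subgroup.
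\end{lemma}

\begin{proof}
For $g\in\Gamma$, let $C_g$ be the identity component of the algebraic group $\overline{\langle g\rangle}$. The subgroup $N\subseteq\overline{\Gamma}$ generated by all the $C_g$ is solvable and normalized by $\Gamma$. The quotient $\Gamma/(\Gamma\cap N)$ is a finitely generated solvable torsion group, so it is finite. Hence $\Gamma\cap N$ is finitely generated, and lies in the subgroup generated by some product $C_{g_1}\cdots C_{g_k}$. This subgroup is algebraic by the theorem just quoted. Thus $\overline{\Gamma\cap N}$ is algebraic, and it has finite index in $\overline{\Gamma}$.
\end{proof}

Recall that every algebraic group has a finite subgroup meeting all its connected components \cite[Lemme~5.11]{BS}.

\begin{lemma}\label{lem:VF}
Let $G$ be a solvable algebraic group with unipotent radical $U$. Set $j=\ell(G/U)$ and $V=D^j(G)$. Then $V$ is a closed normal unipotent subgroup, $\ell(G)=j+\ell(V)$, and $G$ has a finite subgroup $F$ with $\ell(F)=j$.
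\end{lemma}

\begin{proof}
Only the existence of $F$ needs an argument. Let $L$ be a Levi subgroup of $G$, so that $L^\circ$ is a torus. Choose a finite subgroup $E$ meeting all components of $L$. The finite groups $E\cdot\{t\in L^\circ\mid t^{k!}=1\}$ form an increasing sequence with dense union in $L$. For large $k$, they have the same derived length as $L$.
\end{proof}

\subsection{Solvable linear groups}

Define a nondecreasing function $\sigma$ by the table
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
d&1&2&3&4&5&6&7&d\geq8\\
\hline
\sigma(d)&1&4&5&5&5&6&6&\lfloor 8+5\log_9(d/8)\rfloor\\
\hline
\end{array}
\]

\begin{theorem}[Newman \cite{Newman}]\label{thm:newman}
Over any field, a completely reducible solvable subgroup of $\GL_d$ has derived length at most $\sigma(d)$.
\end{theorem}

Note that $\sigma(d)\leq d+2$, with equality exactly for $d=2,3$. For these two values, the classifications of Klein and Blichfeldt give the following (see \cite[\S2]{FH}). A finite solvable subgroup of $\PGL_d(\C)$ has derived length at most $d+1$. If it has length $d+1$ and comes from an irreducible linear group, then it is conjugate to $H_d/\C^*$. The latter group has length $d+1$, and $H_d$ is primitive.

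\begin{lemma}\label{lem:Hd}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item We have $\ell(H_d)=d+2$.
\item If $F\subset\GL_d(\C)$ is a finite solvable group with $\ell(F)=d+2$, then $\C^*F$ is conjugate to $H_d$.
\item The group $H_d$ is a maximal solvable subgroup of $\GL_d(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The last nontrivial derived subgroup of $H_d/\C^*$ is a group $(\Z/d\Z)^2$ without fixed point in $\PP^{d-1}$. Hence $D^d(H_d)$ is not Abelian, whereas $D^{d+1}(H_d)$ consists of scalars.

(2). The group $F$ is irreducible because $\sigma(d-1)<d+2$, and its image in $\PGL_d(\C)$ has derived length at least $d+1$.

(3). Let $L\supseteq H_d$ be solvable; we may assume that $L$ is closed. By the Lie--Kolchin theorem, $L^\circ$ has a nonzero weight space. The sum of its weight spaces is direct, and $H_d$ permutes them. By primitivity, $L^\circ=\C^*$. So $L/\C^*$ is finite, and the classification gives $L=H_d$.
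\end{proof}

\begin{lemma}\label{lem:stable}
Let $N$ be a normal subgroup of a finite solvable group $F$. Let $\rho\colon N\to\GL_d(\C)$ be a representation whose character is invariant under conjugation by $F$. Then $D^{d+1}(F)$ acts trivially on $N/\ker\rho$.
\end{lemma}

\begin{proof}
Let $S$ be the image of $F$ in $\Aut(\rho(N))$. The matrices which normalize $\rho(N)$ and induce an element of $S$ form an algebraic group. By hypothesis it maps onto $S$, hence so does one of its finite subgroups $E$. Take $E$ minimal. Then the kernel of $E\to S$ lies in the Frattini subgroup of $E$, so $E$ is solvable. Now $S$ is a quotient of the image of $E$ in $\PGL_d(\C)$. This image has derived length at most $d+1$, by the classification above if $d=2,3$, and by Theorem~\ref{thm:newman} otherwise.
\end{proof}


\section{Finite solvable groups with small $p$-subgroups}\label{sec:finite}

This section concerns abstract finite groups only. We write $Z(F)$ for the centre of $F$, and $O_p(F)$, resp.\ $O_{p'}(F)$, for its largest normal subgroup of order a power of $p$, resp.\ prime to $p$. Our goal is the following statement.

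\begin{proposition}\label{prop:finite}
Let $F$ be a finite solvable group and let $m\geq1$. Assume that, for every prime $p$, every nontrivial $p$-subgroup $P\subseteq F$ satisfies the two conditions below.
\begin{enumerate}
\item[(a)] $P$ embeds in $\GL_m(\C)$.
\item[(b)] If $P$ meets the centre of its normalizer trivially, then $P$ embeds in $\GL_{m-1}(\C)$.
\end{enumerate}
Then $\ell(F)\leq m+2$.
\end{proposition}

We begin by localizing at one prime.

\begin{lemma}\label{lem:local}
Let $F$ be a nontrivial finite solvable group. There exist a prime $p$, odd if $O_2(F)=1$, a nontrivial $p$-subgroup $P\subseteq F$ with normalizer $N$, and a characteristic subgroup $C$ of $P$, with the following properties.
\begin{enumerate}
\item The group $B=C/Z(C)$ is elementary Abelian, $[P,C]\subseteq Z(C)$, and the centralizer of $C$ in $P$ is $Z(C)$.
\item The centralizer of $Z(C)$ in $P$ has derived length at most $2$.
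\item Set $A=\{z\in Z(C)\mid z^p=1\}$. Let $\lambda$ be the largest derived length of the groups induced by $N$ on the composition factors of the $\F_pN$-module $A\oplus B$. Then
\[\ell(F)\leq\ell(P)+\lambda.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of the groups $O_{p'}(F)$ over all primes is trivial, and over all odd primes it is $O_2(F)$. So we can choose $p$, odd if $O_2(F)=1$, such that $E=F/O_{p'}(F)$ has the same derived length as $F$. Let $P$ be a Sylow $p$-subgroup of the preimage of $O_p(E)$. It maps isomorphically onto $O_p(E)$, and we identify these two groups. By the Frattini argument, $N$ maps onto $E$. By the lemma of Hall and Higman \cite[Theorem~6.3.2]{Gorenstein}, $P$ contains its centralizer in $E$.

Let $C$ be a critical subgroup of $P$ in the sense of Thompson \cite[Theorem~5.3.11]{Gorenstein}. It is characteristic, it satisfies (1), and an automorphism of $P$ of order prime to $p$ which is trivial on $C$ is trivial.

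If $P_1$ is the centralizer of $Z(C)$ in $P$, then $[[C,P_1],P_1]=1$. By the three subgroups lemma, $D(P_1)$ centralizes $C$, and so lies in $Z(C)$. This proves (2).

Let $K$ be the kernel of the action of $E$ on the sum of the composition factors of $A\oplus B$, and let $g\in K$ have order prime to $p$. Then $g$ acts trivially on $A$ and $B$. By coprime action \cite[Theorems~5.2.4 and~5.3.2]{Gorenstein}, it acts trivially on $Z(C)$ and then on $C$. Hence it centralizes $P$, and $g=1$. So $K$ is a normal $p$-subgroup of $E$, and $D^\lambda(E)\subseteq K\subseteq P$. This proves (3).
\end{proof}

\begin{lemma}\label{lem:AB}
In the notation of Lemma~\ref{lem:local}, suppose that $P\subset\GL_m(\C)$. Then
\[\ell(P)\leq1+\lfloor\log_pm\rfloor,\qquad\dim A\leq m,\qquad\dim B\leq 2m/p.\]
Moreover, if $\dim B=m$, then $\ell(P)\leq2$.
\end{lemma}

\begin{proof}
The irreducible constituents of $P$ are monomial, of degrees $p^a\leq m$, and a Sylow $p$-subgroup of $S_{p^a}$ has derived length $a$. This gives the first inequality. The second holds because $A$ is diagonalizable.

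Decompose $\C^m=\bigoplus_jE_j$ into irreducible $C$-modules, with $\dim E_j=p^{a_j}$. Let $K_j\subseteq C$ be the subgroup acting by scalars on $E_j$. As $C$ has class at most $2$, we have $|C/K_j|=p^{2a_j}$ by \cite[Theorem~2.31]{Isaacs}. Since $\bigcap_jK_j=Z(C)$, the group $B$ embeds in $\prod_jC/K_j$. Thus
\[\dim B\leq\sum_j2a_j\leq\sum_j2p^{a_j-1}=2m/p.\]

If $\dim B=m$, then every $a_j$ is positive and $B=\prod_jC/K_j$. The $K_j$ are then pairwise distinct. So the $E_j$ are pairwise non-isomorphic, and $P$ permutes them. As $P$ acts trivially on $B$, it normalizes each $K_j$, and therefore preserves each $E_j$. Hence $P$ centralizes $Z(C)$, and Lemma~\ref{lem:local}(2) applies.
\end{proof}

Newman's bound has to be sharpened in a few cases.

\begin{lemma}\label{lem:small}
Let $H$ be an irreducible solvable subgroup of $\GL_\delta(\F_p)$.
\begin{enumerate}
\item If $p=2$ and $\delta\leq4$, then $\ell(H)\leq\delta$.
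\item If $p=2$ and $\delta\leq8$, then $\ell(H)\leq7$.
\item If $p=3$ and $\delta\leq3$, then $\ell(H)\leq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The groups $\GL_2(\F_2)$, $\GL_3(\F_2)$ and $\GL_4(\F_2)\simeq A_8$ embed in $S_3$, $S_7$ and $S_8$. The solvable subgroups of these have derived length at most $2$, $3$ and $4$, respectively \cite[Theorem~B]{Newman}.

(2). The odd part of $|\GL_8(\F_2)|$ is $3^5\cdot5^2\cdot7^2\cdot17\cdot31\cdot127$. A Sylow $3$-subgroup is $(\Z/3\Z\wr\Z/3\Z)\times\Z/3\Z$, which sits in $\GL_2(\F_2)\wr S_4$. Hence every subgroup of $H$ of odd prime power order embeds in $\GL_4(\C)$. As $O_2(H)=1$ by irreducibility, Lemmas~\ref{lem:local} and~\ref{lem:AB} give $\ell(H)\leq2+\sigma(4)=7$.

(3). Since $\sigma(2)=4$, we may take $\delta=3$. We have $\GL_3(\F_3)=\{\pm1\}\times\SL_3(\F_3)$. The irreducible maximal subgroups of the simple group $\SL_3(\F_3)$ are isomorphic to $S_4$ or to $\Z/13\Z\rtimes\Z/3\Z$, see \cite{Atlas}. So $\ell(H)\leq3$ in this case.
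\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
We may assume that $F\neq1$. Take the notation of Lemma~\ref{lem:local}, and embed $P$ in $\GL_m(\C)$. It suffices to show that $\ell(P)+\lambda\leq m+2$. For $m=1$ this is clear from Lemma~\ref{lem:AB}, so let $m\geq2$.

The composition factors of $A$ have dimension at most $m-1$. Indeed, if $P$ embeds in $\GL_{m-1}(\C)$, then $\dim A\leq m-1$. Otherwise, by (b), $P$ contains an element of order $p$ which is central in $N$. This element centralizes $C$, so it spans a trivial submodule of $A$.

Suppose first that $\dim B=m$. Then $p=2$ and $\ell(P)\leq2$. Moreover $\lambda\leq m$, by Lemma~\ref{lem:small}(1) if $m\leq4$, and because $\sigma(m)\leq m$ if $m\geq5$. This gives the result.

We may thus assume that all composition factors of $A\oplus B$ have dimension at most $m-1$. Then
\[\ell(P)+\lambda\leq1+\lfloor\log_pm\rfloor+\sigma(m-1).\]
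By the definition of $\sigma$, the right-hand side is at most $m+2$, except when $p=2$ and $m\in\{3,4,5,9\}$, or $p=3$ and $m\in\{3,4\}$. Lemma~\ref{lem:small} settles five of these six cases:
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
(p,m)&(2,3)&(2,4)&(2,5)&(2,9)&(3,4)\\
\hline
\text{bound for }\ell(P)&2&3&3&4&2\\
\hline
\text{bound for }\lambda&2&3&4&7&4\\
\hline
\end{array}
\]

It remains to treat $p=m=3$. If $P$ is Abelian, then $\ell(P)+\lambda\leq1+\sigma(2)=5$. Otherwise $P$ is irreducible in $\GL_3(\C)$, its centre is cyclic, and $\ell(P)=2$. As $P$ does not embed in $\GL_2(\C)$, the subgroup $A_0\subseteq Z(P)$ of order $3$ is central in $N$. We show that $\lambda\leq3$.

\underline{Case 1:} $C$ is not Abelian. Then $C$ is irreducible, $A=A_0$ and $\dim B=2$. The commutator defines an $N$-invariant symplectic form $B\times B\to A_0$. So $N$ acts on $B$ through $\SL_2(\F_3)$, which has derived length $3$.

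\underline{Case 2:} $C$ is Abelian. Then $B=0$. Being its own centralizer in $P$, the group $C$ does not consist of scalars. Hence it has three weight lines, which $P$ permutes transitively, and $P/C$ has order $3$. The space of $P$-invariants in $A$ is the line $A_0$, so a generator of $P/C$ acts on $A$ with a single Jordan block. The socle series of $A$ as a $P$-module is thus a full flag, and $N$ preserves it. Hence $\lambda\leq1$.
\end{proof}


\section{Finite groups normalizing a unipotent group}\label{sec:unipotent}

In this section, $X$ is a smooth irreducible variety of dimension $n\geq1$ with a faithful action of an algebraic group $V\rtimes F$, where $V$ is unipotent and $F$ is finite and solvable.

Set $r=\ell(V)$ and $V_i=D^i(V)$. Let $n_i$ be the largest dimension of a $V_i$-orbit. By Rosenlicht's theorem, there is a dense open subset $\Omega\subseteq X$, stable under $V\rtimes F$, which has a geometric quotient $\Omega\to Y$ by $V$. We shrink it so that all $V_i$-orbits in $\Omega$ have dimension $n_i$, for every $i$. The group $F$ acts on $Y$. We denote the kernel of this action by $F_0$, and set
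\[\overline{F}=F/F_0,\qquad m=\dim Y=n-n_0,\qquad d_i=n_{i-1}-n_i\quad(1\leq i\leq r).\]

As is well known, every $d_i$ is positive. Indeed, if $d_i=0$, then $V_ix=V_{i-1}x$ for all $x\in\Omega$. The stabilizer of $x$ in the nilpotent group $V_{i-1}$ then maps onto its abelianization, so it equals $V_{i-1}$. This contradicts faithfulness. Thus
\begin{equation}\label{eq:s}
s:=n-r=m+\sum_{i=1}^r(d_i-1)
\end{equation}
is a sum of nonnegative terms. We want to compare $\ell(F)$ with $s$.

\subsection{The action along the orbits}

\begin{lemma}\label{lem:section}
The group $F_0$ has a fixed point in every $V$-orbit of $\Omega$. Exactly one irreducible component $\Sigma$ of $\Omega^{F_0}$ dominates $Y$. In particular, $\Sigma$ is $F$-stable and $V\Sigma$ is dense in $X$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$. As $F_0$ preserves $Vx$, the stabilizer of $x$ in $V\rtimes F_0$ is an extension of $F_0$ by the unipotent group $V_x$. Any Levi subgroup of this stabilizer is also a Levi subgroup of $V\rtimes F_0$, so it is conjugate to $F_0$ under $V$. Hence $F_0$ fixes a point of $Vx$.

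Suppose that $x$ and $vx$ are both fixed, with $v\in V$. Then $F_0$ and $v^{-1}F_0v$ are Levi subgroups of the stabilizer of $x$. After multiplying $v$ on the right by an element of $V_x$, we may assume that $v$ normalizes $F_0$. It then centralizes $F_0$, since $[v,F_0]\subseteq V\cap F_0=1$. Thus the fibres of $\Omega^{F_0}\to Y$ are orbits of the centralizer of $F_0$ in $V$, which is a connected group. As $\Omega^{F_0}$ is smooth, its irreducible components are disjoint, and each fibre lies in only one of them. The lemma follows.
\end{proof}

The tangent spaces to the $V_i$-orbits form an $F$-stable subbundle $T_i$ of the tangent bundle of $\Omega$. For $x\in\Sigma$, the action of $F_0$ on the fibre of $T_{i-1}/T_i$ at $x$ defines a representation
\[\rho_i\colon F_0\to\GL_{d_i}(\C).\]
Its character does not depend on $x$, because $\Sigma$ is connected. It is therefore invariant under conjugation by $F$, because $\Sigma$ is $F$-stable.

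\begin{lemma}\label{lem:kernel}
The representation $\rho_1\oplus\cdots\oplus\rho_r$ of $F_0$ is faithful, and
\[\ell(F)\leq1+\max\{\ell(\overline{F}),\,d_1+1,\ldots,d_r+1\}.\]
\end{lemma}

\begin{proof}
Let $g$ lie in the kernel. Having finite order, it acts trivially on the tangent space of $Vx$ at $x$, for every $x\in\Sigma$. So it is the identity on the dense set $V\Sigma$, and $g=1$.

Let $k$ be the maximum in the statement. The group $D^k(F)$ lies in $F_0$. By Lemma~\ref{lem:stable}, it acts trivially on each $F_0/\ker\rho_i$, hence on $F_0$. So it is Abelian.
\end{proof}

\subsection{Fixed points and essential dimension}

Recall that the essential dimension of a finite group $P$ is the least transcendence degree of a $P$-stable subfield $\C\subseteq K\subseteq\C(T)$ on which $P$ acts faithfully. Here $T$ is a faithful complex representation of $P$, whose choice does not matter \cite{BR}.

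\begin{theorem}[Karpenko--Merkurjev {\cite[Theorem~4.1]{KM}}]\label{thm:KM}
The essential dimension of a finite $p$-group over $\C$ equals the least dimension of a faithful complex representation.
\end{theorem}

The second part of the next lemma is modelled on the comparison between covariant and essential dimension for groups with trivial centre (see \cite{KLS}).

\begin{lemma}\label{lem:ed}
Let $N$ be a finite group acting on a smooth irreducible variety $S$, and let $P\neq1$ be a normal $p$-subgroup with $S^P\neq\emptyset$. Let $\C\subseteq K\subseteq\C(S)$ be an $N$-stable subfield of transcendence degree at most $e$, on which $P$ acts faithfully.
\begin{enumerate}
\item The group $P$ embeds in $\GL_e(\C)$.
\item Assume moreover that $S^P$ is irreducible, that $K$ is the fraction field of $K\cap\Ocal(S)$, and that $P$ meets trivially the centre of the image $\overline{N}$ of $N$ in $\Aut(K)$. Then $P$ embeds in $\GL_{e-1}(\C)$.
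\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $T$ be the tangent space of $S$ at a point of $S^P$. Every nonzero $u\in\C(S)$ has an initial form at this point, which is a homogeneous element of $\C(T)$. Let $K'\subseteq\C(T)$ be the $P$-stable field generated by the initial forms of the elements of $K^*$. Functions with algebraically independent initial forms are algebraically independent, so $K'$ has transcendence degree at most $e$. Every $g\neq1$ in $P$ has an eigenvector in $K$ with eigenvalue different from $1$, and its initial form has the same eigenvalue. Hence $P$ acts faithfully on $K'$, and Theorem~\ref{thm:KM} applies.

(2). The order of vanishing along the proper subvariety $S^P$ is an $N$-invariant discrete valuation $\nu$ of $\C(S)$. Choose $u\in K\cap\Ocal(S)$ and $g\in P$ with $gu\neq u$. As $gu-u$ vanishes on $S^P$, the restriction of $\nu$ to $K$ is nontrivial. Its residue field $\kappa$ thus has transcendence degree at most $e-1$.

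Let $I\subseteq\overline{N}$ be the kernel of the action on $\kappa$, and let $t\in K$ be a uniformizer. The residue of $g(t)/t$ defines a homomorphism $\theta\colon I\to\kappa^*$, independent of $t$. If $\theta(g)=1$, then $g(u)/u$ has residue $1$ for every $u\in K^*$; taking eigenvectors for $u$ gives $g=1$. So $\theta$ is injective. Its values are roots of unity, hence lie in $\C$. Therefore $\theta(hgh^{-1})=h(\theta(g))=\theta(g)$ for all $h\in\overline{N}$, and $I$ is central in $\overline{N}$. Consequently, $P$ acts faithfully on $\kappa$.

Let $\Ncal$ be the total space of the normal bundle of $S^P$. The residue field of $\nu$ on $\C(S)$ is the function field of the projectivization of $\Ncal$. So $\kappa$ embeds equivariantly in $\C(\Ncal)$. As $P$ fixes the zero section of $\Ncal$, we conclude by applying (1) to $\kappa$.
\end{proof}

\subsection{The acyclic case}

We now assume that $X$ is affine and acyclic. This has two classical consequences. First, by Smith theory \cite[Chapter~III]{Bredon}, the fixed locus of a finite $p$-group acting on $X$ has the mod $p$ homology of a point. Being smooth, it is thus nonempty and irreducible. Second, we have $\Ocal(X)^*=\C^*$ and $\mathrm{Pic}(X)=0$, see \cite[\S1]{Fujita}.

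\begin{lemma}\label{lem:characters}
Each character $\det\rho_i$ of $F_0$ extends to $F$.
\end{lemma}

\begin{proof}
The line bundle $\bigwedge^{n_i}T_i$ on $\Omega$ extends uniquely to a saturated subsheaf of $\bigwedge^{n_i}TX$. This subsheaf is reflexive of rank one, hence invertible, hence trivial. A generator $\xi_i$ is unique up to a constant, so $V\rtimes F$ acts on it by a character $\chi_i$. The zero set of $\xi_i$ in $X$ is a proper closed $V$-stable subset, so it misses some point $x\in\Sigma$. Then $F_0$ acts by $\chi_i$ on the fibre of $\bigwedge^{n_i}T_i$ at $x$. Thus $\det\rho_i$ is the restriction of $\chi_{i-1}\chi_i^{-1}$.
\end{proof}

\begin{proposition}\label{prop:base}
If $m\geq1$, then $\ell(\overline{F})\leq m+2$.
\end{proposition}

\begin{proof}
We check that $\overline{F}$ satisfies the hypotheses of Proposition~\ref{prop:finite}. Let $\overline{P}\subseteq\overline{F}$ be a nontrivial $p$-subgroup, with normalizer $\overline{N}$. Let $P$ be a Sylow $p$-subgroup of its preimage in $F$. Let $N$ be the normalizer of $P$ in $F$, and set $P_0=P\cap F_0$. Then $P/P_0=\overline{P}$, and $N$ maps onto $\overline{N}$ by the Frattini argument.

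The group $N/P_0$ acts on $S=X^{P_0}$. By Smith theory, both $S$ and $S^{\overline{P}}=X^P$ are nonempty, smooth and irreducible. As $S$ contains $\Sigma$, the set $VS$ is dense in $X$. So the restriction map $\Ocal(X)^V\to\Ocal(S)$ is injective. Since $V$ is unipotent and $X$ is affine, the fraction field of $\Ocal(X)^V$ is $\C(X)^V=\C(Y)$.

We have thus embedded $K=\C(Y)$ equivariantly in $\C(S)$, in such a way that $K$ is the fraction field of $K\cap\Ocal(S)$. The image of $N$ in $\Aut(K)$ is $\overline{N}$. The two parts of Lemma~\ref{lem:ed}, with $e=m$, now give (a) and (b).
\end{proof}

\begin{proposition}\label{prop:key}
We have $\ell(F)+\ell(V)\leq n+3$. If equality holds, then $m=0$, exactly one $d_i$ differs from $1$, its value $d$ is $2$ or $3$, and $\ell(F)=d+2$.
\end{proposition}

\begin{proof}
The inequality reads $\ell(F)\leq s+3$, with $s$ as in \eqref{eq:s}. Let $d=\max\{1,d_1,\ldots,d_r\}$, so that $s\geq m+d-1$.

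\underline{Case 1:} $m\geq1$ and $d=1$. By Lemmas~\ref{lem:kernel} and~\ref{lem:characters}, we have $D(F)\cap F_0=1$. Hence $\ell(F)\leq\max\{1,\ell(\overline{F})\}\leq m+2=s+2$.

\underline{Case 2:} $m\geq1$ and $d\geq2$. Here $s\geq m+1$ and $s\geq d$. Lemma~\ref{lem:kernel} and Proposition~\ref{prop:base} give $\ell(F)\leq\max\{m+3,d+2\}\leq s+2$.

\underline{Case 3:} $m=0$. Then $F=F_0$ embeds in $\prod_i\GL_{d_i}(\C)$, so that
\[\ell(F)\leq\sigma(d)\leq d+2\leq s+3.\]
Equality throughout forces $d\in\{2,3\}$ and $s=d-1$, as claimed.
\end{proof}


\section{Solvable subgroups of maximal derived length}\label{sec:main}

\subsection{Proof of the inequality $\ell(G)\leq n+3$}

Let $X$ and $G$ be as in Theorem~\ref{thm:acyclic}. Every element of $D^k(G)$ lies in $D^k(\Gamma)$ for some finitely generated subgroup $\Gamma\subseteq G$. So it is enough to bound $\ell(\Gamma)=\ell(\overline{\Gamma})$. By Lemma~\ref{lem:fg}, the group $\overline{\Gamma}$ is algebraic. Lemma~\ref{lem:VF} provides an integer $j=j(\Gamma)$, the unipotent group $V=D^j(\overline{\Gamma})$, and a finite subgroup $F\subseteq\overline{\Gamma}$ of derived length $j$. By Proposition~\ref{prop:key},
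\[\ell(\Gamma)=\ell(F)+\ell(V)\leq n+3.\]

\subsection{The case of equality}

Assume now that $\ell(G)=n+3$. For every finitely generated subgroup $\Gamma$ of derived length $n+3$, Proposition~\ref{prop:key} gives $j(\Gamma)\in\{4,5\}$. We choose such a $\Gamma$ with $j=j(\Gamma)$ maximal, write $j=d+2$, and use the notation of Section~\ref{sec:unipotent} for the corresponding groups $V$ and $F$.

\underline{Step 1:} the variety $X$. Since $m=0$, the group $V$ has a dense orbit. Orbits of unipotent groups in affine varieties are closed, so $X=V/V_x$ for any $x\in X$. Consider the spaces of $V_i$-orbits $X_i=V/V_iV_x$. They form a $\overline{\Gamma}$-equivariant tower
\[X=X_r\to X_{r-1}\to\cdots\to X_1.\]
The variety $X_1$ is a vector group of dimension $d_1$, on which $V$ induces the group of all translations. As $\overline{\Gamma}$ normalizes $V$, it acts on $X_1$ by affine maps. The group $V=D^j(\overline{\Gamma})$ acts nontrivially on $X_1$, and $j\geq4$. Since the affine group of the line has derived length $2$, we get $d_1\neq1$. Hence $d_1=d$, and $d_i=1$ for $i\geq2$.

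For $i\geq2$, the subgroup $V_iV_x$ has codimension one in the unipotent group $V_{i-1}V_x$, so it is normal in it. Therefore $X_i\to X_{i-1}$ is a principal $(\C,+)$-bundle. Such bundles are trivial over an affine base. By induction, we obtain an isomorphism $X\simeq\A^n_{\C}$ under which $X\to X_i$ is the projection onto the last $d+i-1$ coordinates, the last $d$ coordinates being linear on $X_1$.

The linear part of the action of $F=F_0$ on $X_1$ is $\rho_1$. As the other $\rho_i$ have degree one, $\rho_1(F)$ has derived length $d+2$. By Lemma~\ref{lem:Hd}(2), we may choose the last $d$ coordinates so that $\C^*\rho_1(F)=H_d$.

\underline{Step 2:} the group $G$. Let $g\in G$ and $\Gamma'=\langle\Gamma,g\rangle$. The finite group $F$ meets the unipotent radical of $\overline{\Gamma'}$ trivially, so $j(\Gamma')\geq j$. By maximality, $j(\Gamma')=j$. Step~1 thus applies to $\Gamma'$, with the same integers $d_i$. It follows that the orbits of $V_i$ and of $V'_i=D^{j+i}(\overline{\Gamma'})$ all have the same dimension. As $V_i\subseteq V'_i$, and as these orbits are closed and irreducible, they coincide.

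Since $g$ normalizes $V'_i$, it preserves the ring $\Ocal(X)^{V'_i}=\Ocal(X_i)$ for every $i$. Hence its first $n-d$ components have the form $a_kx_k+q_k(x_{k+1},\ldots,x_n)$ with $a_k\in\C^*$. Furthermore, $V'_0$ induces on $X_1$ a commutative group containing all translations, hence equal to the group of translations. So $g$ acts on $X_1$ by an affine map.

Finally, let $L\subseteq\GL_d(\C)$ be the group of linear parts of these affine maps, for $g\in G$. The group $\C^*L$ is solvable and closed under multiplication by scalars, and its Zariski closure contains the linear parts of $\overline{\Gamma}$. This closure is therefore a solvable group containing $\C^*\rho_1(F)=H_d$. Lemma~\ref{lem:Hd}(3) gives $L\subseteq H_d$, that is, $G\subseteq\Mcal_{n,d}$.

This proves Theorem~\ref{thm:acyclic}, hence the first two assertions of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
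The elements of a closed connected solvable subgroup are algebraic by \cite[Theorem~A]{CKRS}. An automorphism having an algebraic positive power is itself algebraic. This gives the first claim. For the second one, apply Theorem~\ref{thm:main}(1) to all finitely generated subgroups.
\end{proof}

\subsection{The groups $\Mcal_{n,d}$ are maximal solvable subgroups}

The last assertion of Theorem~\ref{thm:main} follows from the next two propositions. The use of difference operators in the first proof, and of homotheties in the second, comes from the study of $\Bcal_n$ in \cite[Lemma~3.2 and Proposition~3.3]{FP}.

\begin{proposition}
The group $\Mcal_{n,d}$ consists of algebraic elements and is solvable of derived length $n+3$. The groups $\Mcal_{n,2}$ and $\Mcal_{n,3}$ are not isomorphic.
\end{proposition}

\begin{proof}
Let $f\in\Mcal_{n,d}$. Give weight $1$ to the last $d$ variables. Then, for $i=n-d,\ldots,1$, give $x_i$ a positive weight at least equal to the weighted degree of $q_i$. The map $f^*$ does not increase weighted degrees, so the iterates of $f$ have bounded degree.

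The kernel of the natural surjection $\Mcal_{n,d}\to H_d/\C^*$ lies in $\Bcal_n$. So $\Mcal_{n,d}$ is solvable, and has derived length at most $n+3$ by Theorem~\ref{thm:main}(1). This kernel is generated by divisible subgroups, so $H_d/\C^*$ is the largest finite quotient of $\Mcal_{n,d}$. Its order is $24$ for $d=2$ and $216$ for $d=3$.

It remains to show, by induction on $n\geq d$, that $D^{n+2}(\Mcal_{n,d})$ contains a nonzero translation. For $n=d$, we have $\Mcal_{d,d}=\C^d\rtimes H_d$. If $H$ is a nontrivial normal subgroup of $H_d$, then $[H,\C^d]$ is a nonzero $H_d$-stable subspace, hence equals $\C^d$. By Lemma~\ref{lem:Hd}(1), we get $D^{d+2}(\Mcal_{d,d})=\C^d$.

For the inductive step, note that $\Mcal_{n+1,d}$ contains $R\rtimes\Mcal_{n,d}$, where $q\in R=\C[x_2,\ldots,x_{n+1}]$ acts by adding $q$ to $x_1$. Let $\tau\in D^{n+2}(\Mcal_{n,d})$ be a nonzero translation. The map $q\mapsto q\circ\tau-q$ sends $R$ onto $R$. Hence $R\subseteq D^i(R\rtimes\Mcal_{n,d})$ for $i=0,\ldots,n+3$, successively. As $R$ contains the translations along $x_1$, the proof is complete.
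\end{proof}

\begin{proposition}
Every solvable subgroup of $\Aut(\A^n_{\C})$ containing $\Mcal_{n,d}$ is equal to it.
\end{proposition}

\begin{proof}
We first check, by induction on $n\geq d$, that $L_n=\Mcal_{n,d}\cap\GL_n(\C)$ is a maximal solvable subgroup of $\GL_n(\C)$. For $n=d$, this is Lemma~\ref{lem:Hd}(3). Let $n>d$, and let $L\supseteq L_n$ be closed and solvable. The unipotent elements of $L$ form a normal subgroup, whose space of fixed vectors is nonzero and $L$-stable. The vectors fixed by all unipotent elements of $L_n$ are the multiples of the first basis vector $e_1$. So $L$ preserves $\C e_1$. By induction it induces $L_{n-1}$ on $\C^n/\C e_1$, whence $L=L_n$.

Now let $H\supseteq\Mcal_{n,d}$ be a solvable subgroup of $\Aut(\A^n_{\C})$, which we may take to be closed. It contains all translations and homotheties. So, for $f\in H$ and $a\in\A^n_{\C}$, it contains the maps
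\[x\mapsto t^{-1}\bigl(f(a+tx)-f(a)\bigr),\qquad t\in\C^*.\]
This family extends to $t=0$, where its value is the Jacobian matrix of $f$ at $a$. This matrix therefore lies in $H\cap\GL_n(\C)=L_n$, for every $a$.

It follows that $f_i\in\C[x_i,\ldots,x_n]$ for $i\leq n-d$, and that the last $d$ components of $f$ involve only the last $d$ variables. As the Jacobian determinant of $f$ is a nonzero constant, so are the polynomials $\partial f_i/\partial x_i$ for $i\leq n-d$, and so is the determinant of the last diagonal block. This block takes its values in $H_d$, which has only finitely many elements with a given determinant. Hence it is constant, and $f\in\Mcal_{n,d}$.
\end{proof}


\section{Bounded subgroups of the Cremona group}\label{sec:cremona}

Lemma~\ref{lem:kernel} holds for any variety, so only Proposition~\ref{prop:base} needs a substitute. We obtain one from two recent results. Let $P$ be a finite $p$-group acting faithfully on a smooth projective rationally connected variety $Y$ of dimension $m\geq1$.
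\begin{enumerate}
\item[(i)] Every Abelian subgroup of $P$ has rank at most $2m$ (Koll\'ar and Zhuang \cite[\S3]{KZ}).
\item[(ii)] If some Chern number of $Y$ is not divisible by $p^{a+1}$, then $P$ embeds in $\GL_{p^am}(\C)$ (Haution \cite[Introduction]{Haution}).
\end{enumerate}
We have $\chi(\Ocal_Y)=1$, and the denominator of the $m$-th Todd polynomial has $p$-adic valuation $\lfloor m/(p-1)\rfloor$. So (ii) applies with $a=m$, and $P$ has a faithful representation of dimension at most $p^{2m}$.

\begin{lemma}\label{lem:RC}
A finite solvable group $F$ acting faithfully on $Y$ satisfies
\[\ell(F)\leq2\lceil\log_2(2m)\rceil+3+\sigma\bigl(2m(2m+1)\bigr).\]
In particular, $\ell(F)\leq m+c_0$ for an absolute constant $c_0$.
\end{lemma}

\begin{proof}
We may assume $F\neq1$. Take the notation of Lemma~\ref{lem:local}, and write $Z=Z(C)$ additively.

By (i), $\dim A\leq2m$. The commutator defines an alternating bilinear map $B\times B\to A$. A maximal isotropic subspace $B'$ has an Abelian preimage in $C$, so $\dim B'\leq2m$. It equals its orthogonal, which has codimension at most $\dim A\cdot\dim B'$. Hence $\dim B\leq2m(2m+1)$, and $\lambda\leq\sigma(2m(2m+1))$.

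By Lemma~\ref{lem:local}(2), it remains to prove that the image $Q$ of $P$ in $\Aut(Z)$ has derived length at most $2\lceil\log_2(2m)\rceil+1$. Set $q=p^{2m}$. The $p$-group $Q$ permutes faithfully the weights of $Z$ in a faithful representation of $P$ of dimension at most $q$. So $g^q=1$ for all $g\in Q$. Let
\[Q_k=\{g\in Q\mid(g-1)Z\subseteq p^kZ\}.\]
The group $Q/Q_1$ is a $p$-subgroup of $\GL_{2m}(\F_p)$, so it has derived length at most $\lceil\log_2(2m)\rceil$. Moreover $D(Q_k)\subseteq Q_{2k}$. It is thus enough to check that $Q_{2m}$ is Abelian.

Let $1+u\in Q_{2m}$. Then $u^iZ\subseteq p^{2(i-1)}uZ$ for $i\geq2$, and $\binom{q}{i}p^{2(i-1)}$ is divisible by $pq$. Expanding $(1+u)^q=1$, we find $q\,uZ\subseteq pq\,uZ$, whence $u(qZ)=0$. If $1+u'$ is another element of $Q_{2m}$, then $u'Z\subseteq qZ$, so $uu'=0$. Likewise $u'u=0$, and the two elements commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cremona}]
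The closure $G$ of a bounded solvable subgroup of $\Bir(\PP^n_{\C})$ is an affine algebraic group \cite[\S2]{BF}, of the same derived length. By Weil's regularization theorem, it acts faithfully on a smooth rational variety $X$ of dimension $n$. Take $V$ and $F$ as in Lemma~\ref{lem:VF}, and use the notation of Section~\ref{sec:unipotent}.

The quotient $Y$ is unirational. So $\overline{F}$ acts faithfully on a smooth projective rationally connected model of $Y$, and $\ell(\overline{F})\leq m+c_0$ by Lemma~\ref{lem:RC}; for $m=0$, the group $\overline{F}$ is trivial. By \eqref{eq:s}, we have $m\leq s$ and $d_i+1\leq s+2$ for all $i$. Lemma~\ref{lem:kernel} then gives $\ell(F)\leq s+c$, where $c=\max\{c_0+1,3\}$. Finally, $\ell(G)=\ell(F)+r\leq n+c$.
\end{proof}

By Theorem~\ref{thm:main}(3) and Lemma~\ref{lem:fg}, the group $\Mcal_{n,2}$ has a bounded subgroup of derived length $n+3$. So the constant $c$ cannot be smaller than $3$. We have not determined its optimal value.


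\begin{thebibliography}{CKRS26}

\bibitem[Bir21]{Birkar}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[BF13]{BF}
J.~Blanc and J.-P.~Furter, \emph{Topologies and structures of the Cremona groups}, Ann. of Math. (2) \textbf{178} (2013), 1173--1198.

\bibitem[BS64]{BS}
A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[Bre72]{Bredon}
G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, New York, 1972.

\bibitem[BR97]{BR}
J.~Buhler and Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[CKRS26]{CKRS}
S.~Cantat, H.~Kraft, A.~Regeta, and I.~van Santen, \emph{Solvable automorphism groups of varieties}, arXiv:2605.13515.

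\bibitem[CCN$^+$85]{Atlas}
J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, and R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[Fuj82]{Fujita}
T.~Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 503--566.

\bibitem[FH26]{FH}
J.-P.~Furter and I.~Hed\'en, \emph{The derived length of subgroups of the Cremona group}, arXiv:2609.08876.

\bibitem[FP18]{FP}
J.-P.~Furter and P.-M.~Poloni, \emph{On the maximality of the triangular subgroup}, Ann. Inst. Fourier \textbf{68} (2018), 393--421.

\bibitem[Gor80]{Gorenstein}
D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem[Hau26]{Haution}
O.~Haution, \emph{Essential $p$-dimension and Chern numbers}, arXiv:2608.08877.

\bibitem[Isa76]{Isaacs}
I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

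\bibitem[KM08]{KM}
N.~A.~Karpenko and A.~S.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem[KZ24]{KZ}
J.~Koll\'ar and Z.~Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem[KLS09]{KLS}
H.~Kraft, R.~L\"otscher, and G.~W.~Schwarz, \emph{Compression of finite group actions and covariant dimension, II}, J. Algebra \textbf{322} (2009), 94--107.

\bibitem[New72]{Newman}
M.~F.~Newman, \emph{The soluble length of soluble linear groups}, Math. Z. \textbf{126} (1972), 59--70.

\bibitem[PS16]{PS}
Yu.~Prokhorov and C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem[RUS24]{RUS}
A.~Regeta, C.~Urech, and I.~van Santen, \emph{Group theoretical characterizations of rationality}, arXiv:2409.07864.

\end{thebibliography}

\end{document}
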